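\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{condition}{Condition}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Double fans and additive quasi-isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a quasi-isometry from a geodesic space to a graph excluding a double fan as a minor becomes additive once suitable integer lengths are assigned to the edges. Among minor-closed classes that are closed under $2$-sums, those excluding a double fan are the only ones with this property. We deduce extensions, with additive error, of the coarse characterization of cacti.
\end{abstract}
\maketitle

\section{Introduction}

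The \emph{double fan} $D_n$, $n\ge2$, consists of a path on $n$ vertices and two further vertices, joined to each other and to every vertex of the path. Thus $D_2=K_4$ and $D_3=K_5-e$. A simple graph is a minor of a double fan exactly when deleting at most two of its vertices leaves a disjoint union of paths.

Fujiwara--Papasoglu \cite{FP} proved that a geodesic space is quasi-isometric to a cactus if and only if it satisfies a bottleneck condition with two balls, or equivalently has no fat theta curve. They raised the question whether the multiplicative constant can be taken to be $1$, as Kerr \cite{Ke} had shown for trees. This was answered positively by Papasoglu--Swenson \cite{PS}, and Chakraborty--Vax\`es \cite{CV} obtained the analogous result for finite graphs with no fat $K_{2,t}$ minor. All of these target graphs exclude a double fan. In this paper we show that this property alone allows one to remove the multiplicative constant, and that for classes closed under $2$-sums it is the exact limit of what changing edge lengths can achieve.

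\subsection{Main results}

Graphs may be infinite and may have parallel edges. A map $\pi:X\to X'$ is an \emph{$(L,C)$-quasi-isometry} if
$$d(x,y)/L-C\le d(\pi x,\pi y)\le L\,d(x,y)+C$$
for all $x,y$, and every point of $X'$ is within $C$ of the image. Maps to graphs take their values in the vertex set. A \emph{weighting} of a graph is a function $w:E\to[0,\infty)$, and $d_w$ is the associated path pseudo-metric.

\begin{Thm}\label{main}
For every $n\ge 2$ there is a constant $c$ with the following property. Let $G$ be a connected graph that has no $D_n$ minor after the deletion of at most $n$ vertices, and let $\pi$ be an $(L,C)$-quasi-isometry from a geodesic space $X$ to $G$. Then $G$ has an integer weighting $w\le cL(C+1)$ for which $\pi:X\to(V(G),d_w)$ is a $(1,cL(C+1))$-quasi-isometry.
\end{Thm}

Call a class of finite graphs \emph{reweightable} if for all $L,C$ there is $C'$ such that every $(L,C)$-quasi-isometry from a geodesic space to a connected graph of the class becomes a $(1,C')$-quasi-isometry for some integer weighting.

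\begin{Thm}\label{sharp}
\begin{enumerate}
\item A minor-closed class that is closed under $2$-sums is reweightable if and only if it omits some double fan.
\item Let $H$ be a finite simple graph whose components are $3$-connected. The class of $H$-minor-free graphs is reweightable if and only if every component of $H$ is a minor of a double fan.
\end{enumerate}
\end{Thm}

One returns to unweighted graphs by contracting and subdividing edges. Write $\Theta_t$ for the graph with two vertices and $t$ parallel edges. The connected graphs with no $\Theta_3$ minor are the cacti.

\begin{Cor}\label{inclass}
Let $H$ be a minor of a double fan with minimum degree at least $3$, for example a wheel, the prism, $D_n$, or $\Theta_t$ with $t\ge3$. A geodesic space that is $(L,C)$-quasi-isometric to a graph with no $H$ minor is $(1,c_HL(C+1))$-quasi-isometric to a graph with no $H$ minor.
\end{Cor}

\subsection{Fat minors and the bottleneck property}

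A \emph{$K$-fat $H$ minor} of $X$ consists of path-connected sets $U_v$, $v\in V(H)$, and paths $P_e$ from $U_u$ to $U_v$, $e=uv\in E(H)$. Any two of these must be at distance at least $K$, except for $P_e$ and $U_v$ when $v$ is an end of $e$. We say that $H$ \emph{satisfies the fat minor conjecture} of Georgakopoulos--Papasoglu \cite{GP} if every connected graph with no $K$-fat $H$ minor is quasi-isometric to a graph with no $H$ minor, with constants depending only on $H$ and $K$. They also asked for which $H$ the error can be made additive.

\begin{Cor}\label{fat}
Let $H$ be as in Corollary \ref{inclass}, and suppose that $H$ satisfies the fat minor conjecture. Then for every integer $K\ge1$, every geodesic space with no $K$-fat $H$ minor is $(1,c_HK)$-quasi-isometric to a graph with no $H$ minor. This applies to $K_4$ and to every $\Theta_t$, $t\ge3$.
\end{Cor}

The following condition extends the bottleneck properties of Manning \cite{Ma} and of \cite{FP}. Conditions of this kind were studied in \cite{BMS}.

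\begin{condition}[$\sharp_k,m$]
For any two path-connected sets $S,S'\subseteq X$ with $d(S,S')\ge m$ there are $k$ balls of radius $m$ whose union meets every path from $S$ to $S'$.
\end{condition}

\begin{Cor}\label{bottle}
Let $k\ge2$. A geodesic space satisfies $(\sharp_k,m)$ for some integer $m\ge 1$ if and only if it is $(1,C)$-quasi-isometric, for some $C$, to a graph with no $\Theta_{k+1}$ minor. One can take $C=c_km$.
\end{Cor}

The case $k=2$ gives the characterization of cacti in \cite{FP,PS}. Since $K_{2,t}$ has a $\Theta_t$ minor, Corollary \ref{fat} also gives the $K_{2,t}$ theorem of \cite{CV}, now for all geodesic spaces. (A $3K$-fat $\Theta_t$ minor yields a $K$-fat $K_{2,t}$ minor; see \cite{ADG}.)

\subsection{Background}

Nguyen--Scott--Seymour \cite{NSS} proved that graphs of bounded path-width are reweightable. They conjectured that the class of all graphs is, which Davies--Hatzel--Hickingbotham \cite{DHH} disproved. An additive theorem for graphs that become forests after deleting a bounded set appears in \cite{ABBD}.

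The method of \cite{CV} covers geodesics by boundedly many geodesics issuing from one root. As noted there, such covers need not exist even in tree-width two. Our Lemma \ref{lanes} is a substitute with two roots. The surcharge on edges leaving a geodesic in Lemma \ref{normal} follows an idea of \cite{NSS}. Preserving the distance to a base point is a standard device for trees and cacti \cite{Ke,PS,CV}. The structural input is a theorem of Rambaud \cite{Ra}.

We do not obtain a criterion for all minor-closed classes. Double fans themselves have bounded path-width, so the hypothesis on $2$-sums cannot simply be dropped. Also, the negative part of Theorem \ref{sharp} concerns weightings of the given graph, and not maps to other graphs of the class.

\section{Graphs with no double fan minor}

In this section we prove Theorem \ref{main}. All weightings here take values in some $2^{-k}\Z$, so shortest paths exist. We write $s\approx t$ when $|s-t|$ is bounded in terms of $n$ and the integer $k$ of the statement being proved, and $s^+=\max(s,0)$.

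\subsection{Preliminary lemmas}

We first replace the quasi-isometry by an object that restricts well to subgraphs.

\begin{Def}[Thickening]
A \emph{thickening} of a connected graph $G$ is a graph $Y$ with non-negative integer edge lengths, whose vertices are partitioned into non-empty \emph{fibres} $Y_v$, $v\in V(G)$, such that:
\begin{enumerate}
\item any two vertices of a fibre are joined by an edge whose length equals their distance in $Y$ and is at most $4$;
\item every other edge is a \emph{lift} of a specified edge $uv$ of $G$ and joins $Y_u$ to $Y_v$, and every edge of $G$ has a lift.
\end{enumerate}
Let $|e|$ be the least length of a lift of $e$. Put $d(u,v)=d_Y(Y_u,Y_v)$, and $\bar f(v)=\min_{Y_v}f$ for a function $f$ on $Y$.

For an integer $k$, a weighting $w$ of $G$ is \emph{$k$-accurate} if it takes values in $2^{-k}\Z$ and
$$|d_w(u,v)-d(u,v)|\le k,\qquad |w(e)-|e||\le k$$
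for all $u,v,e$. We call $G$ \emph{$k$-tame} if every thickening admits a $k$-accurate weighting.
\end{Def}

If $N\subseteq G$ is connected, its fibres and lifts form a thickening $Y[N]$ of $N$. We will regard an edge of weight $t$ as a segment of length $t$. To \emph{shrink} a set is to give it length zero. Shrinking a ball of radius $K$, or lengthening all edges at one vertex by $K$, changes each distance and each weight by at most $2K$.

\begin{Lem}\label{apex}
If $G$ is connected and every component of $G-u$ is $k$-tame, then $G$ is $k'$-tame, where $k'$ depends only on $k$.
\end{Lem}
\begin{proof}
Weight the components accurately, and give each edge $e$ at $u$ the weight $|e|$. The distance from $x$ to $u$ is the minimum, over edges $e=zu$, of the weight of $e$ plus the distance from $x$ to $z$ in $G-u$. The distance from $x$ to $y$ is the smaller of their distance in $G-u$ and the sum of their distances to $u$. Both formulas hold exactly for the weighting and up to a bounded error in $Y$.
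\end{proof}

\begin{Lem}\label{blocks}
If $G$ is connected and every block of $G$ is $k$-tame, then $G$ is $k'$-tame, where $k'$ depends only on $k$.
\end{Lem}
\begin{proof}
Fix a vertex $o$ and let $r=d_Y(Y_o,\cdot)$. We weight the blocks in order of their distance from $o$ in the block tree, so that $R=d_w(o,\cdot)$ satisfies $|R-\bar r|\le k+4$.

Consider a block and let $a$ be its vertex closest to $o$. Distances between its fibres are the same in $Y$ as in the restricted thickening. Take a $k$-accurate weighting $w_1$ of the block and put $A=\bar r(a)+d_{w_1}(a,\cdot)$. Then $|A-\bar r|\le k+4$. If $R(a)<\bar r(a)$, lengthen the edges of the block at $a$ by the difference. Otherwise shrink $\{A\le R(a)\}$. For the other vertices $x$ of the block we get $R(x)=\max(R(a),A(x))$. Since $\bar r(a)\le\bar r(x)$, this is within $k+4$ of $\bar r(x)$.

For any $x,y$, the block tree gives vertices $x',y'$ in one block with
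$$d_w(x,y)=R(x)-R(x')+d_w(x',y')+R(y)-R(y').$$
The corresponding formula in $Y$ holds up to a bounded error.
\end{proof}

The next lemma is the only metric argument in which double fans appear.

\begin{Lem}\label{lanes}
Let $M$ be a connected weighted graph with no $D_n$ minor, let $a,b$ be vertices, and let $Z$ be a set of vertices each lying on a geodesic from $a$ to $b$. For $z\in Z$ fix geodesics $S_z$ from $a$ to $z$ and $S'_z$ from $z$ to $b$. Call a path a \emph{piece} if it is contained in some $S_z$ or $S'_z$, or has no interior vertex in $Z$. Then any two vertices are joined by a geodesic made of fewer than $12(n+1)$ pieces.
\end{Lem}
\begin{proof}
Single edges and subpaths of pieces are pieces. Among the shortest walks between the two vertices, choose $Q=Q_1\cdots Q_m$ with the fewest pieces. Removing closed subwalks, we may assume that $Q$ is a path. By minimality $Q_i\cup Q_{i+1}$ always meets $Z$. Minimality also gives:

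$(*)$ If a vertex of $Q_i$ and a vertex of $Q_{i'}$ are joined by a shortest walk made of $t$ pieces, then $|i-i'|\le t+1$.

Suppose $m\ge12(n+1)$. For $1\le j\le 2n+2$ choose $z_j\in Z$ on $Q_{6j-3}\cup Q_{6j-2}$, and put $I_j=Q_{6j-5}\cdots Q_{6j}$. By $(*)$, a vertex of $Q$ on $S_{z_j}$ or $S'_{z_j}$ lies on $I_j$ and on no other $I_i$. In particular $a,b\notin Q$.

Suppose that $S'_{z_i}$ meets $S_{z_j}$, where $i\ne j$. Follow the first from $z_i$ to a common vertex, and then the second to $z_j$. The distance from $a$ grows at unit rate along this walk, so it is a shortest walk. It has two pieces, contradicting $(*)$.

Now take the union, over odd $j$, of the components of $S_{z_j}-Q$ containing $a$. Take also the union, over even $j$, of the components of $S'_{z_j}-Q$ containing $b$. These two sets are connected, and are disjoint from each other and from $Q$. We can cut $Q$ into $n+1$ consecutive subpaths, each having a neighbour in both sets. Adding the first subpath to one of the sets gives a $D_n$ minor, a contradiction.
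\end{proof}

\subsection{Changing the length of a network}

A \emph{network} is a connected graph $M$ with two distinct \emph{terminals} $a,b$. Given a thickening $Y$, a pair of \emph{sources} is a pair of $1$-Lipschitz functions $\varphi:Y_a\to\Z_{\ge0}$ and $\psi:Y_b\to\Z_{\ge0}$. They extend to $Y$ by
$$f(\xi)=\min_{\eta\in Y_a}\big(\varphi(\eta)+d_Y(\eta,\xi)\big),\qquad g(\xi)=\min_{\eta\in Y_b}\big(\psi(\eta)+d_Y(\eta,\xi)\big).$$
The \emph{value} of a path from $\eta\in Y_a$ to $\zeta\in Y_b$ is its length plus $\varphi(\eta)+\psi(\zeta)$. A path of least value is \emph{optimal}. We denote the least value by $2h_0$, so that $2h_0=\min(f+g)$. For an edge $e$ directed from $y$ to $z$, and functions $f_1,f_2$ on $Y$, put
$$\langle f_1,e,f_2\rangle=\min\big(f_1(\eta)+\operatorname{length}(\eta\zeta)+f_2(\zeta)\big),$$
where $\eta\zeta$ runs over the lifts of $e$ with $\eta\in Y_y$.

\begin{Lem}\label{normal}
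For every $k$ there is an integer $c\ge4$ such that the following holds. Suppose that $Y$ admits a $k$-accurate weighting. Let $\gamma$ be an optimal path, from $\xi_a$ to $\xi_b$, whose vertices in any one fibre are consecutive, and let $\Gamma$ be its projection to $M$. Then there is a $c$-accurate weighting $w_1$ such that
$$A=\varphi(\xi_a)+d_{w_1}(a,\cdot),\qquad B=\psi(\xi_b)+d_{w_1}(b,\cdot)$$
have these properties.
\begin{enumerate}
\item $\Gamma$ is a geodesic, and $A+B=2h_0$ on $\Gamma$.
\item $0\le A-\bar f\le c$ and $0\le B-\bar g\le c$ at every vertex.
\item If $e=yz$ and $(F_1,f_1),(F_2,f_2)\in\{(A,f),(B,g)\}$, then
$$0\le F_1(y)+w_1(e)+F_2(z)-\langle f_1,e,f_2\rangle\le c.$$
\end{enumerate}
\end{Lem}
\begin{proof}
For each non-terminal $x$ choose $\xi_x\in Y_x$, on $\gamma$ if $x\in\Gamma$. Start with a $k$-accurate weighting. Give each edge $xy$ of $\Gamma$ the weight $d_Y(\xi_x,\xi_y)$, and add $2k+16$ to every other edge with an end on $\Gamma$.

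Consider a non-trivial path from $x\in\Gamma$ to $y$ that uses no edge of $\Gamma$. It now has length at least $d_Y(\xi_x,\xi_y)+k+8$. By cutting a path at its vertices on $\Gamma$, we see that $d_{w_1}(x,y)\ge d_Y(\xi_x,\xi_y)-k-8$ for all $x,y$. We also see that
$$A(x)\ge f(\xi_x),\qquad B(x)\ge g(\xi_x),$$
with $k+8$ to spare if $x\notin\Gamma$. This gives (1) and the lower bounds in (2).

For an upper bound on $d_{w_1}$, take a geodesic for the old weighting and replace the part between its first and last vertices on $\Gamma$ by a subpath of $\Gamma$. At most two surcharges are paid. So $w_1$ is accurate, and the upper bounds in (2) and (3) follow.

It remains to check the lower bound in (3). If $e\in\Gamma$, the part of $\gamma$ between $\xi_y$ and $\xi_z$ has length $w_1(e)$ and contains a lift of $e$. The bound follows because $f,g$ are $1$-Lipschitz. If $e\notin\Gamma$, then either $e$ carries a surcharge or $y\notin\Gamma$. In both cases
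$$F_1(y)+w_1(e)+F_2(z)\ge f_1(\xi_y)+|e|+8+f_2(\xi_z)\ge\langle f_1,e,f_2\rangle.\qedhere$$
\end{proof}

We now modify $w_1$ so that the terminals are at a prescribed distance. Extend $A,B$ to the points of the edges, and put
$$P=(A+B)/2,\qquad q_1=A-B,\qquad R_1=\min(A,B)=P-|q_1|/2.$$
Then $P\ge h_0$ and $q_1(a)\le q_1\le q_1(b)$. Along an edge, each of $A,B$ has slope $1$ and then slope $-1$, where either part may be absent. So on each edge $P$ is concave and $q_1$ is monotone, and at every point exactly one of them is varying. Both are non-decreasing along geodesics starting at $a$. Along geodesics starting at $b$, $P$ and $-q_1$ are non-decreasing.

Let $K\ge1$ and $\lambda=2^{-c-1}$. Given $\alpha,\beta,h\in\lambda\Z$, put
$$A'=A+(h-P)^+,\qquad B'=B+(h-P)^+,$$
and assume that
\begin{equation}\label{hyp}
\begin{gathered}
0\le h-h_0\le K,\qquad|\alpha-A(a)|\le K,\qquad|\beta-B(b)|\le K,\\
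\alpha+\beta\le2h,\qquad\alpha\le A'(b),\qquad\beta\le B'(a).
\end{gathered}
\end{equation}

\emph{Step 1.} Shrink every segment on which $q_1$ is constant and $P\le h$. Call the resulting weighting $w_2$.

\emph{Step 2.} Shrink $U_a=\{A'\le\alpha\}$ and $U_b=\{B'\le\beta\}$. If $A'(a)>\alpha$, insert a segment of length $A'(a)-\alpha$, called a \emph{stub}, at the $a$-end of each edge at $a$. Do the same at $b$. Call the resulting weighting $w$.

If the edges are cut into segments of length $\lambda$, then all the functions above are affine on each segment, with values in $\lambda\Z$ at its ends. Each segment is either kept or shrunk whole. Hence $w$ takes values in $\lambda\Z$.

\begin{Lem}\label{surgery}
Suppose that $M$ has no $D_n$ minor.
\begin{enumerate}
\item The weighting $w$ is $k'$-accurate, where $k'$ depends only on $c,n,K$. The path $\Gamma$ is a $w$-geodesic of length $2h-\alpha-\beta$.
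\item Let $e=yz$ be an edge with $q_1(z)-q_1(y)>20K$. Put $\alpha'=\alpha+d_w(a,y)$ and $\beta'=\beta+d_w(b,z)$. Then $\alpha'=\max(A'(y),\alpha)$ if $y\ne a$, and $\beta'=\max(B'(z),\beta)$ if $z\ne b$. Moreover
$$\alpha'+w(e)+\beta'=\max\big(A(y)+w_1(e)+B(z),\,2h\big).$$
\item Suppose that $\alpha,\beta\le h$ and $q_1(a)\le0\le q_1(b)$. Put
$$R=\min(\alpha+d_w(a,\cdot),\ \beta+d_w(b,\cdot)).$$
Let $\tilde R$ equal $\alpha$ on $U_a$, $\beta$ on $U_b$, and $R_1+(h-P)^+$ elsewhere. Then $\tilde R\ge R_1$, $R(a)=\alpha$ and $R(b)=\beta$. At all other vertices $R=\tilde R$, and $R,\tilde R$ have the same maximum on each edge.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The function $A'$ is constant on the segments shrunk in Step 1, and has the same slope as $A$ elsewhere. So $A'=A'(a)+d_{w_2}(a,\cdot)$, and $w_1$-geodesics from $a$ remain geodesics. The same holds for $B'$ and $b$. Also $A'+B'=2\max(P,h)$.

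Let $Z$ be the set of vertices with $P<h$. Each of them lies on a $w_2$-geodesic from $a$ to $b$. Apply Lemma \ref{lanes} to $w_2$, choosing $S_z,S_z'$ to be $w_1$-geodesics. Since $P$ is monotone on $S_z$ and on $S'_z$, each loses at most $K$ in Step 1. By concavity of $P$, an edge loses at most $2K$, and loses nothing unless it has an end in $Z$. So each piece loses at most $4K$, and
$$d_{w_2}\le d_{w_1}\le d_{w_2}+48(n+1)K.$$
In Step 2 we shrink balls of radius at most $K$ and insert stubs of length at most $2K$. This proves accuracy, and also gives $d_{w_2}\le d_w+4K$.

Truncate $A'$ to the interval $[\alpha,2h-\beta]$. The resulting function equals $\alpha$ on $U_a$ and $2h-\beta$ on $U_b$. By \eqref{hyp} it extends with slope $1$ over the stubs, with value $\alpha$ at $a$ and $2h-\beta$ at $b$. The extension is $1$-Lipschitz for $w$ and grows at unit rate along $\Gamma$. This proves the second assertion.

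(2) On $U_b\cup\{b\}$ we have $q_1\ge q_1(b)-2K>q_1(y)+18K$. So a $w_2$-geodesic from $a$ to $y\ne a$ avoids this set. Its $w$-length is $\max(A'(y),\alpha)-\alpha$, and no path avoiding the set is shorter. If a path from $a$ to $y$ passes through $x\in U_b\cup\{b\}$, then $\alpha$ plus its $w$-length is at least
$$\alpha+d_{w_2}(a,x)+d_{w_2}(x,y)-8K\ge A'(x)+B'(y)-B'(x)-10K>A'(y)+8K.$$
This exceeds $\max(A'(y),\alpha)$. The formula for $\alpha'$ follows, and that for $\beta'$ is symmetric.

Since $z\notin U_a$, the set $U_a$ meets $e$ in at most an initial segment, of $w_2$-length $(\alpha-A'(y))^+$. The same holds for $U_b$ at the other end. Allowing for stubs, we get
$$\alpha'+w(e)+\beta'=A'(y)+w_2(e)+B'(z).$$
Take a segment of $e$ on which $q_1$ increases. On it, $A'+B'$ equals the right-hand side, and $A+B=A(y)+w_1(e)+B(z)$. Now use $A'+B'=\max(A+B,2h)$.

(3) Put $R'=\min(A',B')=R_1+(h-P)^+$. We have $R'=A'$ on $U_a$ and $R'=B'$ on $U_b$, because $A'+B'\ge2h$. At a common point of $U_a$ and $U_b$ we have $A'=B'=\alpha=\beta=h$. So $\tilde R$ is well defined, continuous, and at least $R'$. Extend it over the stubs with slope $1$, descending to $\alpha$ at $a$ and to $\beta$ at $b$. The extension is $1$-Lipschitz for $w$, so it is at most $R$.

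Conversely, a point $x$ is reached from a terminal by a $w_2$-geodesic along which $R'$ grows at unit rate. Starting from the last terminal on this path, we may assume that it starts at $a$, say, avoids $b$, and has $R'=A'$ throughout. Along it $\tilde R=\max(A',\alpha)$, so its $w$-length is $\tilde R(x)-\alpha$. Thus the extension equals $R$.
\end{proof}

\subsection{Decompositions}

To \emph{substitute} a network for an edge, we identify its terminals with the ends of the edge and delete the edge. A \emph{decomposition} of a network $N$ is a rooted tree whose nodes $e$ are subnetworks $N_e$, with these properties. The root is $N$, and the leaves are exactly the edges of $N$. Each inner node $N_e$ is obtained from a network $M_e$ with the same terminals, its \emph{skeleton}, by substituting the children of $e$ for the edges. We identify these children with the edges of $M_e$. Note that an edge of $N$ lies in only finitely many $N_e$.

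Let $Y$ be a thickening of $N$, and write $d_e$ for distance in $Y[N_e]$. The \emph{induced thickening} of $M_e$ has the same fibres. For each edge $e'=yz$ and all $\eta\in Y_y$, $\zeta\in Y_z$, it has a lift $\eta\zeta$ of length $d_{e'}(\eta,\zeta)$. Its distance function is the restriction of $d_e$.

Suppose that each inner node is given sources. Well-order the undirected paths of $Y$. Among the optimal paths of $Y[N_e]$ with fewest edges, let $\gamma_e$ be the first. Its vertices in any fibre are consecutive. It therefore defines an optimal path of the induced thickening, which projects to a path $\Gamma_e$ of $M_e$.

\begin{Lem}\label{glue}
Assume the following for each inner node $e$.
\begin{itemize}
\item[(a)] If $e'\in\Gamma_e$ is inner, the subpath of $\gamma_e$ crossing $N_{e'}$ has, for the sources of $e'$, value at most that of $\gamma_e$.
\item[(b)] $M_e$ has a $k$-accurate weighting $w_e$ for which $\Gamma_e$ is a geodesic. If $e$ is not the root, the length of $\Gamma_e$ is the weight of $e$ in the skeleton of its parent.
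\end{itemize}
Let $w$ be the weighting of $N$ given by the weights of the leaves, and let $d_{w,e}$ denote distance in $(N_e,w)$. Then $d_{w,e}=d_{w_e}$ on $V(M_e)$.

If, in addition, $|d_{w,e}(u,x)-d_e(u,x)|\le k$ for every inner node $e$, terminal $u$ of $N_e$ and vertex $x$ of $N_e$, then $w$ is $k'$-accurate, where $k'$ depends only on $k$.
\end{Lem}
\begin{proof}
The inequality $d_{w,e}\ge d_{w_e}$ follows by induction on the greatest depth of an edge of a path. For the converse, take a path of $M_e$, replace each inner edge $e'$ by $\Gamma_{e'}$, and repeat. This preserves length, so it suffices to show that the process ends.

If it does not, K\"onig's lemma gives an infinite sequence of nodes with $e_{i+1}\in\Gamma_{e_i}$. By (a), the triple consisting of the value, number of edges and position of $\gamma_{e_i}$ is lexicographically non-increasing. Hence $\gamma_{e_i}$ is eventually constant. Then some edge of $N$ lies in infinitely many $N_{e_i}$, which is impossible.

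For the last assertion, consider a path between distinct vertices $x,y$, and the deepest inner node $e$ whose network contains it. The path meets $V(M_e)$; let $x',y'$ be its first and last vertices there. Either $x'=x$, or $x'$ is a terminal of the child containing $x$ and the path from $x$ to $x'$ stays in that child. The same holds for $y$. Thus $d_w(x,y)$ is the minimum, over such $e,x',y'$, of a sum of three terms: two distances to terminals within children, and one distance in $M_e$. The same formula holds in $Y$ up to a bounded error, and corresponding terms differ by at most $k$. The condition on single edges follows from (b).
\end{proof}

Now fix sources for $N$, with extensions $f,g$, and put $q=\bar f-\bar g$. On $Y_x$ the function $f-g$ is within $4$ of $q(x)$. It is non-decreasing along paths realizing $f$, and non-increasing along paths realizing $g$. Looking at the last entry of such a path into $Y[N_e]$, we find that if $u,v$ are the terminals of $N_e$ and $x\in N_e$, then
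\begin{equation}\label{range}
\min(q(u),q(v))-8\le q(x)\le\max(q(u),q(v))+8.
\end{equation}
Call $|q(u)-q(v)|$ the \emph{gap} of $e$.

We treat first the case where all gaps are large. The two terminals of each node then lie on two separate routes, one coming from $a$ and one from $b$, and we keep the length of each route correct.

\begin{Prop}\label{wide}
For all $n,k$ there are $T\ge16$ and $k'\ge k$ with the following property. Suppose that every skeleton is $k$-tame and has no $D_n$ minor, and that every inner node has gap greater than $T$. Then $Y$ admits a $k'$-accurate weighting.
\end{Prop}
\begin{proof}
No constant below depends on $T$, and we take $T$ large compared with all of them. Order the terminals $u,v$ of each inner node so that $q(u)<q(v)$. For the root this is the order $a,b$, since $f-g$ is non-decreasing along an optimal path.

Give $e$ the sources $f|Y_u$ and $g|Y_v$. Let $f_e,g_e$ be their extensions to $Y[N_e]$, and let $2h_0(e)$ be the least value. Clearly $f_e\ge f$ and $g_e\ge g$. If $e'$ is an inner descendant of $e$ with terminals $u',v'$, then
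\begin{equation}\label{rails}
f_e=f\text{ on }Y_{u'},\qquad g_e=g\text{ on }Y_{v'}.
\end{equation}
Indeed, if a path realizing $f$ at a point of $Y_{u'}$ last entered $Y[N_e]$ over $v$, we would have $q(u')\ge q(v)-8\ge q(v')-16$. The argument for $g$ is symmetric.

\emph{Construction.} Let $c$ be given by Lemma \ref{normal}, and put $K=2c$. Working down the tree, we give each inner node numbers $\alpha_e,\beta_e,h_e\in\lambda\Z$ with $\alpha_e+\beta_e\le2h_e$ and
\begin{equation}\label{inv}
0\le\alpha_e-\bar f(u)\le2c,\quad0\le\beta_e-\bar g(v)\le2c,\quad0\le h_e-h_0(e)\le c.
\end{equation}
At the root we make all three differences zero.

Given these numbers, apply Lemma \ref{normal} to $M_e$ and $\Gamma_e$, and then Steps 1 and 2, to obtain $w_e$. We have $q_1(u)\le q(u)+c$ and $q_1(v)\ge q(v)-c$. Hence $d_{w_1}(u,v)>K$, and \eqref{hyp} holds. For an inner child $e'$ with terminals $y,z$, in this order, put
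$$\alpha_{e'}=\alpha_e+d_{w_e}(u,y),\quad\beta_{e'}=\beta_e+d_{w_e}(v,z),\quad2h_{e'}=\alpha_{e'}+w_e(e')+\beta_{e'}.$$
By \eqref{rails}, $q_1(z)-q_1(y)>T-2c>20K$, so Lemma \ref{surgery}(2) applies. Also by \eqref{rails},
$$2h_0(e')=\langle f_e,e',g_e\rangle\ge2h_0(e).$$
Lemma \ref{normal}(3) now shows that $h_{e'}$ is the maximum of $h_e$ and a number in $[h_0(e'),h_0(e')+c]$. So it satisfies \eqref{inv}.

If $y=u$ then $\alpha_{e'}=\alpha_e$. Otherwise $\alpha_{e'}=\max(A'(y),\alpha_e)$, where
$$\bar f(y)\le A'(y)\le\bar f(y)+2c,\qquad\alpha_e\le\bar f(u)+2c\le\bar f(y)+2c.$$
The same applies to $\beta_{e'}$. Thus \eqref{inv} is maintained.

If $e'\in\Gamma_e$, then $\gamma_e$ crosses it from $y$ to $z$, because $f_e-g_e$ is non-decreasing along $\gamma_e$. By \eqref{rails} the subpath has the same value as $\gamma_e$. So (a) and (b) of Lemma \ref{glue} hold.

\emph{Distances to terminals.} Let $e_0,e_1,\dots$ be inner nodes, each a child of the previous one, with terminals $u_i,v_i$. We abbreviate the subscript $e_i$ to $i$. Put $F=\alpha_0+d_{w,0}(u_0,\cdot)$. We show by induction on $j$ that
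\begin{equation}\label{claim}
F(u_j)=\alpha_j,\qquad F(v_j)\approx\bar f_0(v_j),
\end{equation}
with a constant independent of $j$. For $j=0$ this follows from the accuracy of $w_{e_0}$.

Let $j\ge1$. For $i<j$ put
$$s_i=\alpha_i+d_{w,i}(u_i,v_{i+1})+\beta_j-\beta_{i+1}.$$
Take a path in $N_{e_0}$ from $u_0$ to $v_j$. Let $p_0=u_0$, and for $1\le i\le j$ let $p_i$ be its last vertex in $\{u_i,v_i\}$. Between $p_i$ and $p_{i+1}$ the path stays in $N_{e_i}$. If $i<j$ is the last index with $p_i=u_i$, the path continues through $v_{i+1},\dots,v_j$. By the induction hypothesis and the definition of the $\beta$'s, it follows that $F(v_j)=\min_{i<j}s_i$ exactly.

On the other hand, \eqref{rails} and \eqref{inv} give
$$s_i\approx\bar f_0(u_i)+d_i(u_i,v_{i+1})+d_{i+1}(v_{i+1},v_j).$$
Cutting a path in $Y[N_{e_0}]$ in the same way shows that the minimum of the right-hand side over $i<j$ is $\approx\bar f_0(v_j)$. This proves the second part of \eqref{claim}.

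Next, $F(u_j)$ is the smaller of $\alpha_j$ and $F(v_{j-1})+d_{w,j-1}(v_{j-1},u_j)$. Up to a bounded error, the latter is at least
$$\bar f(v_{j-1})+\bar g(u_j)-\bar g(v_{j-1})=\bar f(u_j)+q(v_{j-1})-q(u_j)>\bar f(u_j)+T-8.$$
For large $T$ this exceeds $\alpha_j$, which proves \eqref{claim}.

Every vertex $x$ of $N_{e_0}$ lies in $M_{e_j}$ for some such sequence, and is reached through $u_j$ or $v_j$. Hence $F(x)\approx\bar f_0(x)$, that is, $d_{w,0}(u_0,x)\approx d_0(u_0,x)$. The terminal $v_0$ is symmetric, and Lemma \ref{glue} completes the proof.
\end{proof}

At a node with small gap, all geodesics arriving from above behave alike. So across such nodes it is enough to keep one distance function correct.

\begin{Prop}\label{sums}
If a network $N$ has no $D_n$ minor and has a decomposition with $k$-tame skeletons, then $N$ is $k''$-tame, where $k''$ depends only on $n,k$.
\end{Prop}
\begin{proof}
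Let $Y$ be a thickening, and let $r$ be the distance from the fibre of one terminal of $N$. Give each node $e$, with terminals $a,b$, the sources $r|Y_a$ and $r|Y_b$. In this proof $f,g,q,h_0(e)$ refer to these sources, so $r=\min(f,g)$ on $Y[N_e]$. Take $T,k'$ from Proposition \ref{wide}.

\emph{A coarser decomposition.} For an inner node $e$ we define a network $E_e$, measuring all gaps with the function $q$ of $e$. If $e$ has gap at most $T$, let $E_e=M_e$. Otherwise start with $M_e$ and keep replacing each inner edge of gap greater than $T$ by its skeleton. By \eqref{range}, every inner edge of $E_e$ has gap at most $T+16$.

The network $E_e$ and all the skeletons are minors of $N$, so they have no $D_n$ minor. The induced thickening of $E_e$ admits a $k'$-accurate weighting, by hypothesis in the first case and by Proposition \ref{wide} in the second. Form $E_e$ for the root, then for each of its inner edges, and so on. This gives a decomposition of $N$ with skeletons $E_e$, which we use from now on.

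\emph{Construction.} Let $c$ be the constant of Lemma \ref{normal} for $k'$, and put $K=T+5c$. Let $m(e)=\min(\bar r(a),\bar r(b))$. This is the minimum of $r$ on $Y[N_e]$, so it does not decrease as we go down the tree.

We give each inner node numbers $\alpha_e,\beta_e,h_e\in\lambda\Z$ with $\alpha_e,\beta_e\le h_e$. Their \emph{reference values} are $\bar r(a)$, $\bar r(b)$ and $h_0(e)$ respectively. We require:

$(\dagger)$ Each of the three numbers is at least its reference value. It either exceeds that value by at most $c$, or is at most $m(e)+K$.

Since the reference values are at least $m(e)$, the excess is never more than $K$. At the root we take the reference values themselves.

Apply Lemma \ref{normal} to $E_e$ and $\Gamma_e$. We have $q_1(a)\le0\le q_1(b)$, because $r$ is $1$-Lipschitz. Hence $A'(b),B'(a)\ge h_e$, and \eqref{hyp} holds. Let $w_e$ be the result of Steps 1 and 2, and let $R$ be as in Lemma \ref{surgery}(3). For an inner child $e'=yz$ put
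$$\alpha_{e'}=R(y),\qquad\beta_{e'}=R(z),\qquad h_{e'}=\max_{e'}R=\tfrac12\big(R(y)+w_e(e')+R(z)\big).$$

We check $(\dagger)$ for $e'$. Since $r=\min(f,g)$ and $2h_0(e')=\langle r,e',r\rangle$, Lemma \ref{normal} gives
\begin{equation}\label{ref}
0\le R_1-\bar r\le c\ \text{ at vertices},\qquad0\le\max_{e'}R_1-h_0(e')\le c.
\end{equation}
Let $t$ be one of the three new numbers. If $t$ is the value of $R$ at $a$ or $b$, then $(\dagger)$ is inherited from $e$. Otherwise $t=\tilde R(x)$ for a point $x$ of $e'$. The lower bound follows from $\tilde R\ge R_1$ and \eqref{ref}. If $t=R_1(x)$, the upper bound also follows from \eqref{ref}. Up to symmetry, two cases remain.

\emph{Case 1: $P(x)<h_e$ and $t=R_1(x)+h_e-P(x)$.} Then $t\le h_e$, so we are done if $h_e\le m(e)+K$. If not, $h_e\le h_0(e)+c$. Then $P(x)\le h_0(e)+c$ and $t\le R_1(x)+c$.

\emph{Case 2: $x\in U_a$ and $t=\alpha_e$.} We are done if $\alpha_e\le m(e)+K$. If not, $A(x)\le\alpha_e\le A(a)+c$, so $d_{w_1}(a,x)\le c$. Then $P(x)\le h_0(e)+c$ and $t\le R_1(x)+2c$.

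To finish both cases, note that $q_1$ is monotone on $e'$ and varies there by at most $T+16+2c$. So for $s\in\{y,z\}$,
$$R_1(s)\ge h_0(e)-\tfrac12|q_1(s)|\ge R_1(x)-2c-\tfrac12T-8.$$
With \eqref{ref} this gives $t\le m(e')+5c+T/2+8\le m(e')+K$. Thus $(\dagger)$ is maintained.

Condition (b) of Lemma \ref{glue} holds by Lemma \ref{surgery}(1). Condition (a) holds because $r\le f,g$.

\emph{Distances to terminals.} By the first part of Lemma \ref{glue} and induction down the tree, there is a single function $R$ on $V(N)$ that equals
$$\min(\alpha_e+d_{w,e}(a,\cdot),\ \beta_e+d_{w,e}(b,\cdot))$$
on each inner $N_e$. By $(\dagger)$ and the accuracy of the $w_e$, we have $R\approx\bar r$ everywhere.

Let $x\in N_e$. We need $d_{w,e}(a,x)\approx d_e(a,x)$. This is known if $x\in E_e$, so suppose that $x$ is an interior vertex of a child $e'=yz$. We have $\bar f-\bar r=q^+$, and $e'$ has gap at most $T+16$. So there is $\kappa$ with $\bar f(s)\approx\kappa+\bar r(s)$ for both $s\in\{y,z\}$. Therefore
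$$\bar r(a)+d_e(a,x)\approx\min_s\big(\bar f(s)+d_{e'}(s,x)\big)\approx\kappa+\bar r(x).$$
Since $w_e$ is accurate, we also have
$$\bar r(a)+d_{w,e}(a,x)\approx\min_s\big(\kappa+R(s)+d_{w,e'}(s,x)\big)=\kappa+R(x).$$
The two right-hand sides agree up to a bounded error. The terminal $b$ is symmetric, and Lemma \ref{glue} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use two structure theorems.

The first is Tutte's decomposition, extended to infinite graphs by Richter \cite{Ri}. Every $2$-connected graph is assembled by $2$-sums along a tree from $3$-connected graphs, cycles and bonds, each of which is a minor of it. Here a bond has two vertices and any number of parallel edges. Take the ends of an edge as terminals and root the tree at that edge. We get a decomposition in our sense, in which every skeleton is a path, a bond, or a $3$-connected minor with one edge removed.

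For the second, let $\mathrm{td}_3$ be the largest parameter on finite graphs with these three properties: it vanishes on the empty graph; $\mathrm{td}_3(G)\le1+\mathrm{td}_3(G-u)$ for every vertex $u$; and its value on a clique-sum of order at most $2$ is at most its maximum on the summands. Rambaud \cite[Theorem 1]{Ra} proved that, for each $\ell$, the graphs with no $3\times\ell$ grid minor have bounded $\mathrm{td}_3$. The $3\times(n+1)$ grid has a $D_n$ minor. So $\mathrm{td}_3$ is bounded on finite graphs with no $D_n$ minor.

\begin{Prop}\label{tame}
For every $n$ there is $k$ such that every connected simple graph with no $D_n$ minor is $k$-tame.
\end{Prop}
\begin{proof}
For finite $G$ define recursively
$$\delta(G)=\max_J\big(1+\min_{u\in V(J)}\delta(J-u)\big),$$
where $J$ runs over the simple $3$-connected minors of $G$. Put $\delta(G)=0$ if there are none. This parameter is minor-monotone. It has the three properties above: deleting a vertex of $G$ affects at most one branch set, and a $3$-connected minor of a clique-sum of order at most $2$ is a minor of a summand. Hence $\delta\le\mathrm{td}_3$. For infinite $G$, let $\delta(G)$ be the supremum over finite subgraphs. Then $\delta$ is bounded on all graphs with no $D_n$ minor.

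We claim that a $3$-connected graph $J$ with $\delta(J)\le d$ has a vertex $u$ with $\delta(J-u)<d$, even if $J$ is infinite. Suppose not. Take a finite subgraph $S_0$ with at least four vertices and $\delta(S_0)\ge d$. For each $u\in S_0$ take a finite subgraph of $J-u$ with $\delta\ge d$. The union $S$ of all these satisfies $\delta(S-u)\ge d$ for every $u\in V(J)$. Join each two vertices of $S$ by three internally disjoint paths of $J$. In the Tutte decomposition of the resulting finite graph, $S$ lies in a single $3$-connected part. That part is a minor of $J$ with $\delta\ge d+1$, a contradiction.

Now induct on $d=\delta(G)$. Single edges are tame, so paths are tame by Lemma \ref{blocks}. Bonds are tame by Lemma \ref{apex}. A $3$-connected minor with one edge removed is tame by the claim, the induction hypothesis and Lemma \ref{apex}; such skeletons do not occur when $d=0$. So the blocks of $G$ are tame by Proposition \ref{sums}, and $G$ is tame by Lemma \ref{blocks}. All constants depend only on $n$ and $d$.
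\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $G$ is simple. By Proposition \ref{tame} and at most $n$ applications of Lemma \ref{apex}, $G$ is $k$-tame for some $k=k(n)$. Let $\Lambda$ be the least multiple of $2^k$ with $\Lambda\ge L(3C+1)$. For each vertex $v$ choose $x_v\in X$ with $d_G(\pi x_v,v)\le C$. Observe that
\begin{equation}\label{anchor}
d_G(\pi x,v)\le C+1\quad\Longrightarrow\quad d(x,x_v)\le\Lambda.
\end{equation}

We build a thickening $Y$, in which every vertex has an \emph{anchor} in $X$. Each $x\in X$ is a vertex of $Y_{\pi x}$, anchored at itself. We then add the following, using new interior vertices for all paths.
\begin{itemize}
\item For each $v$, a vertex $\hat v\in Y_v$ and a path of length $0$ from $\hat v$ to $x_v$, lifting a geodesic of $G$. The new vertices are anchored at $x_v$.
\item For each edge $uv$, a lift $\hat u\hat v$ of length $1$.
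\item For $0<d(x,y)\le\Lambda$, a path from $x$ to $y$ with one edge of length $1$ and all others of length $0$. It lifts a walk that stays within $C+1$ of the image of a geodesic $[x,y]$. To obtain this walk, join the images of points spaced at most $1/L$ apart on $[x,y]$. Vertices before the edge of length $1$ are anchored at $x$, and the others at $y$.
\end{itemize}
A trivial walk is represented by one edge inside a fibre. By \eqref{anchor}, all anchors of $Y_v$ are within $2\Lambda$ of $x_v$. Join any two vertices of a fibre by an edge of length $4$. The ends of every edge of length $t$ now have anchors at most $t\Lambda$ apart. Consequently
$$d(x,y)\le\Lambda\,d_Y(x,y)\le d(x,y)+\Lambda\qquad(x,y\in X).$$
Finally, replace the edges between two vertices of a fibre by a single edge whose length is their distance.

Take a $k$-accurate weighting and multiply it by $\Lambda$. The result $w$ is integral and at most $(k+1)\Lambda$. It satisfies $|d_w(\pi x,\pi y)-d(x,y)|\le(k+9)\Lambda$ and $d_w(v,\pi x_v)\le k\Lambda$. Since $\Lambda\le2^k+3L(C+1)$, the theorem follows.
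\end{proof}

\section{Iterated double fans}

We now prove Theorem \ref{sharp}. The obstruction comes from substituting double fans into their own path edges.

\begin{Prop}\label{example}
For every integer $C\ge0$ there is a $(2,1)$-quasi-isometry $\pi:X\to G$ between finite graphs such that:
\begin{enumerate}
\item $G$ is obtained from subgraphs of double fans by repeated $2$-sums;
\item no real weighting of $G$ satisfies $|d_w(\pi x,\pi y)-d(x,y)|\le C$ for all vertices $x,y$.
\end{enumerate}
\end{Prop}
\begin{proof}
Put $m=6C+2$ and $\ell_j=(3m)^j$. Let $X_0$ be a single edge, with its ends as terminals. To form $X_{j+1}$, take new terminals $u,v$ and $m$ disjoint copies of $X_j$, with terminals $p_i,q_i$ for $1\le i\le m$. Join $u$ to $p_i$ by a path of length $(m+i-1)\ell_j$, and $q_i$ to $v$ by a path of length $(2m-i)\ell_j$. For $i<m$ add an edge $q_ip_{i+1}$, called a \emph{link}.

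Let $k=8C+1$ and $X=X_k$, with terminals $a,b$. The links at all levels form a matching. Contract them to obtain $G$, and let $\pi$ be the quotient map, extended to edges by choosing a nearest vertex. This is a $(2,1)$-quasi-isometry. Each level of $G$ is a subdivided subgraph of $D_{m+1}$, and a subdivision is a $2$-sum with a cycle. So (1) holds.

By induction there is a $1$-Lipschitz height function $t$ on $X$, constant on links, with $t(a)=0$ and $t(b)=\ell_k$. Every vertex lies on a path from $a$ to $b$ along which $t$ grows at unit rate. Hence $d(a,\cdot)=t$ and $d(b,\cdot)=\ell_k-t$. The terminals of each copy of $X_j$ differ in height by $\ell_j$ and are at distance $\ell_j$.

Suppose that $w$ has error at most $C$. Put $A=d_w(a,\cdot)$ and $B=d_w(b,\cdot)$. To a copy of some $X_j$ with terminals $u,v$, assign the number
$$\sigma=A(u)+d_w(u,v)+B(v).$$
Every such number is at most $\ell_k+3C$. The number assigned to $X$ itself is at least $\ell_k-C$.

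Consider a copy of $X_{j+1}$. Let $x_0,\dots,x_m$ be the images in $G$ of $p_1,q_1,\dots,q_m$, and let $\sigma_1,\dots,\sigma_m$ be the numbers of its $m$ subcopies. A path from $a$ to $x_i$ through $v$ has $w$-length at least
$$2t(v)-t(x_i)-2C\ge t(x_i)+2m-2C>A(x_i).$$
So $A(x_i)=A(u)+d_w(u,x_i)$. Likewise $B(x_i)=d_w(x_i,v)+B(v)$. Therefore $A(x_i)+B(x_i)\ge\sigma$.

In $X$, a path from $p_1$ to $q_m$ either uses all $m-1$ links, or passes through $u$ or $v$ and has length at least $3m\ell_j$. Hence $d_w(x_0,x_m)\ge m\ell_j+m-1-C$. Also $A(x_m)-A(x_0)\le m\ell_j+2C$. It follows that
\begin{align*}
\sum_{i=1}^m\sigma_i&=\sum_{i=1}^m(A+B)(x_i)-\big(A(x_m)-A(x_0)\big)+\sum_{i=1}^md_w(x_{i-1},x_i)\\
&\ge m\sigma+m-1-3C=m(\sigma+\tfrac12).
\end{align*}
So some subcopy has $\sigma_i\ge\sigma+\frac12$. Descending $k$ levels gives $k/2\le4C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
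Part (1) follows from Theorem \ref{main} and Proposition \ref{example}.

For (2), suppose first that a component of $H$ is not a minor of any double fan. The graphs excluding that component form a class that is closed under $2$-sums and contains all double fans. By (1) it is not reweightable, so neither is the larger class excluding $H$.

Suppose now that all $s$ components of $H$ are minors of $D_n$. An $H$-minor-free graph then has no $s$ disjoint $D_n$ minors. Robertson--Seymour \cite{RS} proved that, for planar $J$, a finite graph without $s$ disjoint $J$ minors becomes $J$-minor-free after deleting a number of vertices bounded in terms of $J$ and $s$. Since $D_n$ is planar, Theorem \ref{main} applies after increasing $n$.
\end{proof}

\section{Characterizations by fat minors and bottlenecks}

\begin{proof}[Proof of Corollary \ref{inclass}]
A graph $G$ with no $H$ minor has no $D_n$ minor for some $n=n(H)$. Take $w$ from Theorem \ref{main}. Contract the edges of weight $0$, delete loops, and replace each remaining edge $e$ by a path with $w(e)$ edges. Since $w$ is bounded, the space is $(1,c_HL(C+1))$-quasi-isometric to the resulting graph. This graph is a subdivision of a minor of $G$. Subdividing edges creates no new minor of minimum degree at least $3$, so it has no $H$ minor.
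\end{proof}

\begin{proof}[Proof of Corollary \ref{fat}]
Let $X'$ be the graph on the points of $X$ in which two points are adjacent if their distance is at most $K$. A $3$-fat $H$ minor of $X'$ would give a $K$-fat one in $X$, on replacing edges by geodesics. So $X'$, and hence $(X,d/K)$, is quasi-isometric to a graph with no $H$ minor, with constants depending only on $H$. Apply Theorem \ref{main} to $(X,d/K)$, multiply the weights by $K$, and conclude as in the previous proof.

The fat minor conjecture for $K_4$ is \cite[Theorem 2]{AJKW}. For $\Theta_t$ we use \cite[Theorem 3.1]{ADG}. It says that a graph with no $K$-fat $K_{2,t}$ minor is uniformly quasi-isometric to a graph all of whose $2$-connected multigraph minors are $K$-fat minors of the original graph. Since a $K$-fat $K_{2,t}$ minor contains a $K$-fat $\Theta_t$ minor, the conjecture for $\Theta_t$ follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bottle}]
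A ball of radius $m$ meets at most one of the paths of a $3m$-fat $\Theta_{k+1}$ minor. So $(\sharp_k,m)$ excludes such a minor, and Corollary \ref{fat} applies.

Conversely, let $\pi:X\to G$ be a $(1,C)$-quasi-isometry, where $C$ is an integer and $G$ has no $\Theta_{k+1}$ minor. Put $m=5C+5$. If $S,S'$ are path-connected and $d(S,S')\ge m$, then the $(C+1)$-neighbourhoods of $\pi S$ and $\pi S'$ are disjoint connected sets. Extend them to a partition of $V(G)$ into two connected sets. At most $k$ edges join the two parts. For each of these edges choose a point of $X$ whose image is within $C$ of one of its ends.

A path from $S$ to $S'$ gives a walk in $G$ that stays within $C+1$ of its image, and this walk uses one of these edges. So the path passes within $3C+2<m$ of one of the chosen points.
\end{proof}

\end{document}
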